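\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Cg}{\mathscr{C}^{\mathrm{gl}}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cb}{\mathsf{b}}
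\newcommand{\tn}{{\tilde n}}
\newcommand{\tN}{{\tilde N}}
\newcommand{\tM}{{\tilde M}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ber}{\mathrm{Ber}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\title{Inflations among quantum Grothendieck rings of super type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita's quantum inflations embed the quantum Grothendieck ring of the quantum loop algebra of $\fsl_n$ into that of $\fsl_\tn$, for $n<\tn$, compatibly with the canonical bases. We extend these rings and embeddings to the quantum loop superalgebras of $\fsl_{N|M}$ with $N>M$, and we find the exact range in which such embeddings exist. There is one from $\fsl_{N|M}$ to $\fsl_{\tN|\tM}$ if and only if $\tM\le M<N\le\tN$ or $N\le\tN-\tM$. In particular, the Grothendieck ring for $\fsl_{N|M}$ embeds into the one for the purely even $\fsl_N$, with simple classes going to simple classes.
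\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Cc_n$ be the Hernandez--Leclerc category \cite{HL10} of finite-dimensional modules over the quantum loop algebra of $\fsl_n$. Its Grothendieck ring has a non-commutative deformation $K_t(\Cc_n)$ with a canonical basis lifting the simple classes \cite{Nak,VV03,Her}. We call a $\Z[t^{\pm1/2}]$-algebra homomorphism between two such rings a \emph{based embedding} if it maps the canonical basis injectively into the canonical basis. Fujita \cite[Theorem 1.1]{Fu} constructed based embeddings $K_t(\Cc_n)\to K_t(\Cc_\tn)$ for $n<\tn$, called quantum inflations, and deduced a conjecture of Brito--Chari \cite{BC}. His tools are the presentation of $K_t(\Cc_n)$ from \cite{HL} and its braid symmetries \cite{KKOP}.

The finite-dimensional modules over quantum loop superalgebras of type $\mathrm A$, and their $q$-characters, were studied by Zhang \cite{Z14,Z16,Z18}; see also \cite{Lee}. Kwon--Lee \cite{KwL} related the polynomial modules to the even theory through a limit in which the rank tends to infinity, and Lu--Mukhin \cite{LuM} made a similar comparison for super Yangians. In contrast with the even case, the dual of a polynomial module need not be polynomial, even up to a one-dimensional twist.

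We consider the Hernandez--Leclerc category $\Cc_{N|M}$ for $\fsl_{N|M}$ with $0\le M<N$, non-polynomial modules included. We define a quantum Grothendieck ring $K_t(\Cc_{N|M})$ with a canonical basis lifting the simple classes. The definition extends the description of $K_t(\Cc_N)$ by Kang--Kashiwara--Kim \cite{KKK}, so that $K_t(\Cc_{N|0})=K_t(\Cc_N)$. Our main result determines all the pairs of these rings that are related by a based embedding.

\begin{Thm}[= Theorems \ref{Thm:exist} and \ref{Thm:sharp}]\label{Thm:intro}
Let $0\le M<N$ and $0\le\tM<\tN$. A based embedding $K_t(\Cc_{N|M})\to K_t(\Cc_{\tN|\tM})$ exists if and only if
\begin{equation}\label{eq:range}
\tM\le M<N\le\tN\qquad\text{or}\qquad N\le\tN-\tM .
\end{equation}
\end{Thm}

The embeddings are explicit. Put $n=N-M$, and let $\nu\colon\Z\to\Z$ be strictly increasing with $\nu(a+n)=\nu(a)+\tn$. We attach to $\nu$ two based embeddings
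\[
\Psi_\nu\colon K_t(\Cc_{N|M})\to K_t(\Cc_{M+\tn|M}),\qquad
\Psi^\#_\nu\colon K_t(\Cc_{N|M})\to K_t(\Cc_{N|N-\tn}),
\]
the second one provided that $\tn\le N$. The first replaces vector representations by exterior powers, and for $M=0$ it is Fujita's inflation. The second replaces them by symmetric powers, and it lowers the odd rank. Lowering it to zero, we obtain a comparison between the super and the even theory in finite rank.

\begin{Cor}
There is an injective ring homomorphism $K(\Cc_{N|M})\to K(\Cc_N)$ sending simple classes to simple classes. It lifts to a based embedding, and there is no based embedding of $K_t(\Cc_{N|M})$ into $K_t(\Cc_m)$ with $m<N$.
\end{Cor}

On polynomial modules, the inflations come from Fujita's argument in type $\mathrm A_\infty$ and a vanishing criterion for the Schur--Weyl functor. We extend them to all simple modules by clearing denominators. For the necessity of \eqref{eq:range}, we pass to the Poisson limit of an arbitrary based embedding and expand it at the point where all the fundamental classes of the target vanish. We do not treat the case $N=M$, and we do not lift the inflations to functors.

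\subsection*{Organization}
The background is collected in \S\ref{Sec:prel}. In \S\ref{Sec:ring} we construct the quantum Grothendieck ring for $\fgl_{N|M}$. In \S\ref{Sec:infl} we construct the inflations and pass to $\fsl_{N|M}$. The necessity of \eqref{eq:range} is proved in \S\ref{Sec:sharp}.

\section{Preliminaries}\label{Sec:prel}
This section lists the known facts on affine Hecke algebras and quantum loop superalgebras that we use.

\subsection{Notation}
We fix $q\in\C^\times$, not a root of unity, and integers $0\le M<N$, and we put $n=N-M$. The symbol $\delta(\cdot)$ is the truth value of a statement, and $\sgn(0)=0$. We write $u\doteq v$ if $u\in t^{\Z/2}v$. The lattice $\bigoplus_{a\in\Z}\Z\ep_a$ has the $\ep_a$ as an orthonormal basis, and $\alpha_{ab}=\ep_a-\ep_b$.

Matrices are indexed by $\Z\times\Z$, and $g_{AB}$ is the submatrix of $g$ with rows $A$ and columns $B$. A sequence $x=(x_a)$ is viewed as a diagonal matrix, and $S$ is the matrix with $S_{ab}=\delta(b=a+1)$. A pair $(A,B)$ of finite subsets of $\Z$ is \emph{far} if $\max A\ll0\ll\min B$, relative to the finitely many other indices under discussion.

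\subsection{Affine Hecke algebras}
Let $\Hh$ be the category of finite-dimensional modules over the affine Hecke algebras of all the $GL_d$, with spectral parameters in $q^{2\Z}$. It is monoidal under the induction product $\circ$. Its simple objects $L(\fm)$ are indexed by multisegments, that is, finite multisets of segments $[a,b)=\{a,\dots,b-1\}$; empty segments are ignored. The ring $K(\Hh)$ is the polynomial ring in the classes $\bg_{ab}=[L([a,b))]$ with $a<b$, which we arrange in an upper unitriangular matrix $\bg$. We use the following facts.

\begin{enumerate}
\item[(H1)] The module $L(\fm+\fm')$ is a subquotient of $L(\fm)\circ L(\fm')$. This product is simple if every segment of $\fm$ contains every segment of $\fm'$ \cite[\S8]{Zel}.
\item[(H2)] For $A=\{a_1<\dots<a_r\}$ and $B=\{b_1<\dots<b_r\}$ with $a_i\le b_i$, the ladder module $L(A,B)=L(\sum_i[a_i,b_i))$ has class $\det\bg_{AB}$, and $L(A,B)\circ L(A,B)$ is simple \cite{LM14,LM16}. If $B'$ is obtained from $B$ by replacing $b_1$ with some $b$ such that $a_1\le b\le b_1$, then $L(A,B)$ is a quotient of $L(A,B')\circ L([b,b_1))$, by \cite{KL} and Frobenius reciprocity.
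\item[(H3)] Let ${}^-\fm$ be obtained from $\fm$ by replacing each $[a,b)$ with $[a+1,b)$. The substitution $\bg\mapsto(1+xS)\bg$ turns $[L(\fm)]$ into a polynomial in $x$ whose part of top degree is $[L({}^-\fm)]\prod_{[a,b)\in\fm}x_a$. The mirror statement holds for $\bg\mapsto\bg(1+xS)$ and right endpoints. This is the theorem on highest derivatives \cite[\S8]{Zel}.
\item[(H4)] The Zelevinsky involution is an exact autoequivalence $\#$ that reverses $\circ$ and sends $\bg_{ab}$ to $(-1)^{b-a}(\bg^{-1})_{ab}$. We have $L(\fm)^\#=L(\fm^\#)$, where $\fm^\#$ is the graded Jordan type of a generic operator of degree $-1$ commuting with an operator of degree $1$ and graded Jordan type $\fm$ \cite{MW}.
\item[(H5)] Every $L(\fm)$ with $\fm\ne\emptyset$ is the image of a homomorphism from $L([a,a+1))\circ L'$ to $L'\circ L([a,a+1))$, for some $a$ and some simple $L'$ \cite{GV}.
\end{enumerate}

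\subsection{Quantum loop superalgebras and $q$-characters}\label{Ssec:super}
Let $U$ be the quantum loop superalgebra of $\fgl_{N|M}$ in its RTT presentation. We refer to \cite{Z14,Z16,Z18} for the material recalled here. An $\ell$-weight is an $(N+M)$-tuple of eigenvalues of the diagonal currents in the Gauss decomposition, together with a parity. Put $\phi_c(z)=(q-q^{2c-1}z)/(1-q^{2c}z)$. For $1\le i\le N$, let $x_{i,a}$ be the even $\ell$-weight with $i$-th component $\phi_{a-i+1}$. For $1\le j\le M$, let $y_{j,a}$ be the odd $\ell$-weight with $(N+j)$-th component $\phi_{a-N+j}^{-1}$. All the other components are $1$.

Let $\Cg_{N|M}$ be the category of finite-dimensional $U$-modules whose $\ell$-weights are Laurent monomials in the $x_{i,a}$ and $y_{j,a}$ with $a\in\Z$. The $q$-character is an injective ring homomorphism from $K(\Cg_{N|M})$ to $\Z[x_{i,a}^{\pm1},y_{j,a}^{\pm1}]$, and we identify the class $[X]$ with the $q$-character of $X$. A simple module is determined by its unique monomial of highest weight. Put
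\[
\mathsf x_{k,a}=x_{1,a}x_{2,a+1}\cdots x_{k,a+k-1},\qquad
\mathsf y_{l,a}=y_{1,a}y_{2,a-1}\cdots y_{l,a-l+1}.
\]
By the existence of Drinfeld polynomials at the even nodes, every highest monomial is a product of monomials
\begin{equation}\label{eq:dom}
\mathsf x_{k,a}\ \ (k\le N),\qquad \mathsf y_{l,a}\ \ (l\le M),\qquad \mathsf x_{N,a}^{-1},\qquad \mathsf y_{M,a}^{-1}.
\end{equation}
All the components of $\mathsf x_{N,a}\mathsf y_{M,a+N-1}^{-1}$ equal $\phi_a$, so this monomial is the class of a one-dimensional module $\Ber_a$.

Let $F\colon\Hh\to\Cg_{N|M}$ be the affine Schur--Weyl functor. It is defined by $F(L)=(\C^{N|M})^{\otimes d}\otimes_{H_d}L$, where $H_d$ is the finite Hecke algebra and the Bernstein generators serve as evaluation parameters (cf.\ \cite{Fl,KwL,LuM}). It is exact and monoidal. The modules
\[
G_{ab}=F(L([a,b))),\qquad H_{ab}=F(L([a,b))^\#)
\]
are the evaluation modules on the $(b-a)$-th exterior and symmetric powers, and $V_a=G_{a,a+1}=H_{a,a+1}$ is the vector representation. The tableau formula for their $q$-characters says that $[G_{ab}]=g_{ab}$ and $[H_{ab}]=h_{ab}$, where
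\begin{equation}\label{eq:g}
\begin{aligned}
g&=(1+x_1S)\cdots(1+x_NS)\,(1-y_1S)^{-1}\cdots(1-y_MS)^{-1},\\
h&=(1+y_MS)\cdots(1+y_1S)\,(1-x_NS)^{-1}\cdots(1-x_1S)^{-1}
\end{aligned}
\end{equation}
are expanded in powers of $S$. Hence $[F(L)]$ is obtained from $[L]$ by the substitution $\bg\mapsto g$.

Let $g^-$ and $h^-$ be the expansions of \eqref{eq:g} in powers of $S^{-1}$, obtained from $(1-yS)^{-1}=-\sum_{k\ge1}(yS)^{-k}$. Then $g^-_{ab}=0$ for $b-a>n$, and $(-1)^Mg^-_{a,a+n}=[\Ber_a]$.

\begin{Lem}\label{Lem:rank}
The matrix $\rho=g-g^-$ has rank at most $M$. If $(A,B)$ is a far pair with $|A|=|B|=M$, then
\begin{equation}\label{eq:schur}
\det g_{A\cup\{a\},\{b\}\cup B}=(-1)^Mg^-_{ab}\det g_{AB}.
\end{equation}
\end{Lem}
\begin{proof}
We have $\rho\,(1-y_MS)\cdots(1-y_1S)=0$. So the rows of $\rho$ satisfy one linear recurrence of order $M$ with invertible extreme coefficients. The submatrix on the left of \eqref{eq:schur} differs from the corresponding submatrix of $\rho$, which is singular, only by $g^-_{ab}$ in the bottom left corner.
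\end{proof}

This lemma and the statements of \S\ref{Ssec:pol} and \S\ref{Ssec:den} have \emph{$\#$-versions}, obtained by the replacement
\[
(F,\,g,\,G,\,N,\,M,\,n,\,\Ber_a)\ \longmapsto\ (F\circ\#,\,h,\,H,\,M,\,N,\,-n,\,\Ber_{a-n}^{-1}).
\]
The proofs do not use the sign of $n$, and they apply to both versions.

\section{Quantum Grothendieck rings of super type $\mathrm A$}\label{Sec:ring}
We first describe the simple modules in the image of $F$, and then write every simple class as a ratio of two of them. This lets us lift the simple classes to a deformation of $K(\Cg_{N|M})$.

\subsection{Polynomial modules}\label{Ssec:pol}
Call a finite-dimensional $U$-module \emph{rational} if the RTT generating matrix $T(z)$ acts on it by rational functions. The modules $F(L)$ and $\Ber_a$ are rational, and rationality passes to tensor products, duals and subquotients. Fix $W=F(L)\ne0$, and let $W(z)$ be its spectral shift. For rational $Z$ there is an isomorphism
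\[
R_Z(z)\colon W(z)\otimes Z\to Z\otimes W(z)
\]
over $\C(z)$, natural in $Z$, such that $R_{Z\otimes Z'}=(1\otimes R_{Z'})(R_Z\otimes1)$. Indeed, for $W=V_a$ it is given by the action of $T(z)$ on $Z$. In general one takes a product of $d$ such operators, which commutes with the affine Hecke algebra by the RTT relation. Let $r_Z\colon W\otimes Z\to Z\otimes W$ be the leading Laurent coefficient of $R_Z(z)$ at $z=1$. It is a non-zero homomorphism if $Z\ne0$. The map $r_W$ is a scalar if $W\otimes W$ is simple. It is also a scalar if $W=V_a$, by the explicit form of the $R$-matrix.

The next lemma is the argument of Kang--Kashiwara--Kim--Oh \cite{KKKO}, which was used in a super setting in \cite{KwL}.

\begin{Lem}\label{Lem:R}
Assume that $r_W$ is a scalar, and let $X$ be a simple rational module.
\begin{enumerate}
\item The image of $r_X$ lies in every non-zero submodule of $X\otimes W$. In particular, it is simple.
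\item Every non-zero homomorphism $f\colon W\otimes X\to X\otimes W$ has simple image.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that $Z_1\subset X\otimes W$ and $Z_2\subset W\otimes X$ are submodules with $W\otimes Z_1\subset Z_2\otimes W$. The smallest subspace $X'\subset X$ with $Z_1\subset X'\otimes W$ is a submodule by rigidity, and $W\otimes X'\subset Z_2$. Hence $Z_1=0$ or $Z_2=W\otimes X$.

Up to the scalar $r_W$, we have $r_{X\otimes W}=r_X\otimes1$ and $r_{W\otimes X}=1\otimes r_X$. By naturality, every submodule $Z_1\subset X\otimes W$ satisfies $W\otimes Z_1\subset r_X^{-1}(Z_1)\otimes W$. This gives (1). Naturality also gives $(f\otimes1)(1\otimes r_X)=(r_X\otimes1)(1\otimes f)$. Therefore $W\otimes f(\ker r_X)\subset(\ker r_X)\otimes W$, and so $f(\ker r_X)=0$. Now (2) follows from (1).
\end{proof}

A multisegment is \emph{$(N|M)$-admissible} if it does not contain $M+1$ segments $[a_0,b_0),\dots,[a_M,b_M)$ with
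\begin{equation}\label{eq:chain}
a_0<\dots<a_M,\qquad b_0<\dots<b_M,\qquad b_0>a_M+n.
\end{equation}

\begin{Prop}\label{Prop:pol}
The module $F(L(\fm))$ is simple if $\fm$ is $(N|M)$-admissible, and zero otherwise. The simple modules obtained in this way are pairwise non-isomorphic.
\end{Prop}
\begin{proof}
By (H5), Lemma \ref{Lem:R}(2) and induction, $F(L(\fm))$ is simple or zero. The segments in \eqref{eq:chain} form a ladder, and the class of its image under $F$ is an $(M+1)$-minor of $\rho$, which is zero. So $F(L(\fm))=0$ for non-admissible $\fm$, by (H1).

Let $\fm$ be admissible, and let $\fn$ be the result of applying $\fm\mapsto{}^-\fm$ a total of $N$ times. We claim that the segments of $\fn^\#$ have length at most $M$. Let $f$ be an operator of degree $-1$ commuting with an operator of degree $1$ and type $\fn$. The component of $f$ from a block $[a,b)$ to a block $[a',b')$ vanishes unless $a'<a$ and $b'<b$. Thus, if $f^M\ne0$, there are blocks $[a_0,b_0),\dots,[a_M,b_M)$ with strictly increasing endpoints and an integer $c\in[a_0,b_0)$ with $c+M\in[a_M,b_M)$. The segments $[a_k-N,b_k)$ of $\fm$ then satisfy \eqref{eq:chain}, a contradiction. The claim follows from (H4).

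Now carry out the substitution $\bg\mapsto g$ in $[L(\fm)]$ one factor of \eqref{eq:g} at a time, keeping at each step the part of top degree in the new variables. By (H3), the first $N$ steps turn $\fm$ into $\fn$. The substitution $\bg\mapsto(1-yS)^{-1}\bg$ is conjugate under $\#$ to $\bg\mapsto\bg(1+yS)$. So each of the last $M$ steps shortens all the segments of $\fn^\#$ by one, and we end with the empty multisegment. Hence $[F(L(\fm))]\ne0$, and its leading monomial records the entries removed at each step. These entries determine $\fm$, by reversing the steps.
\end{proof}

By the $\#$-version, $\fm^\#$ is $(N|M)$-admissible if and only if $\fm$ is $(M|N)$-admissible. We call a module \emph{polynomial} if its composition factors are of the form $F(L(\fm))$.

\subsection{Denominators}\label{Ssec:den}

\begin{Lem}\label{Lem:dual}
For $b-a\le n$, the element $(-1)^Mg^-_{ab}$ is the class of the module $G^-_{ab}=G_{b,a+n}^\vee\otimes\Ber_a$, where $\vee$ is one of the two duality functors.
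\end{Lem}
\begin{proof}
If $M=0$ and $b<a$, both sides vanish. Otherwise take a far pair with $|A|=|B|=M$, and let $W'$ and $W''$ be the images under $F$ of $L(A\cup\{a\},\{a+n\}\cup B)$ and $L(A\cup\{a\},\{b\}\cup B)$. By \eqref{eq:schur},
\[
[W']=[\Ber_a]\det g_{AB},\qquad [W'']=(-1)^Mg^-_{ab}\det g_{AB},
\]
and $\det g_{AB}\ne0$ by Proposition \ref{Prop:pol}. By (H2) there is a surjection $W''\otimes G_{b,a+n}\to W'$. Its adjoint $W''\to W'\otimes G_{b,a+n}^\vee$ is non-zero, hence injective by Proposition \ref{Prop:pol}. Setting all the variables to $1$ turns both $(-1)^Mg^-_{ab}$ and $g_{b,a+n}$ into the coefficient of $u^{a+n-b}$ in $(1+u)^N(1-u)^{-M}$. So the two modules have the same dimension, and the injection is an isomorphism.
\end{proof}

The $\#$-version gives modules $H^-_{ab}$ of class $(-1)^Nh^-_{ab}$ for $b-a\le-n$. The inverse of $g^-$ has entries $(-1)^{b-a}h^-_{ab}$, and the $(a,a-1)$-entry of the identity $g^-(g^-)^{-1}=1$ gives
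\begin{equation}\label{eq:duals}
G^-_{a,a+n-1}\simeq H^-_{a+n,a-1}\otimes\Ber_a\otimes\Ber_{a-1}.
\end{equation}
Up to Berezinians, this module is thus a dual of $V_{a+n-1}$ and also a dual of $V_{a-1}$.

We call the non-zero modules among $G_{ab}$, $G^-_{ab}$ and $\Ber_a^{-1}$ \emph{basic}. Note that $\Ber_a=G^-_{a,a+n}$ is basic.

\begin{Lem}\label{Lem:gen}
Every simple module in $\Cg_{N|M}$ is a composition factor of a tensor product of basic modules.
\end{Lem}
\begin{proof}
The highest monomial of $G_{a,a+k}$ is $\mathsf x_{k,a}$ for $k\le N$. That of $H^-_{a,a+l-N}$ is $\mathsf y_{l,a+l-1}\mathsf x_{N,a+l-N}^{-1}$ for $0\le l\le M$. Together with the $[\Ber_a]^{\pm1}$, these generate a monoid containing \eqref{eq:dom}. So every simple module occurs in a tensor product of these modules. It therefore occurs in a tensor product of modules $V_a$, $H^-_{a+n,a-1}$ and $\Ber_a^{\pm1}$. By \eqref{eq:duals}, this proves both the lemma and its $\#$-version.
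\end{proof}

A \emph{denominator} of a simple module $X$ is a simple polynomial module $D$ such that $X\otimes D$ and $X\otimes D\otimes D$ are simple and polynomial.

\begin{Lem}\label{Lem:den}
Let $Z=Y_1\otimes\dots\otimes Y_r$ with all $Y_i$ basic. Take a far pair with $|A|=|B|=M$, and put
\[
W=F(L(A,B)),\qquad D=W^{\otimes r}\otimes\bigotimes\nolimits_iY_i^{-1},
\]
where $i$ runs over the indices for which $Y_i$ is of the form $\Ber_a^{-1}$. Then $D$ is a denominator of every composition factor of $Z$. Moreover, any finite set of simple modules has a common denominator.
\end{Lem}
\begin{proof}
The modules $W\otimes G_{ab}$, $W\otimes G^-_{ab}$ and $W\otimes W$ are simple and polynomial, by Proposition \ref{Prop:pol} combined with (H1), \eqref{eq:schur} and (H2) respectively. Since the Grothendieck ring is commutative, $D$ and $Z\otimes D$ are polynomial.

Each $W\otimes Y_i$ is simple, so each $r_{Y_i}$ is bijective, and $r_W$ is a scalar. By multiplicativity and naturality, $r_X$ is bijective for every composition factor $X$ of $Z\otimes W^{\otimes s}$, for any $s\ge0$. Then $X\otimes W$ is simple by Lemma \ref{Lem:R}(1). By induction, $X\otimes W^{\otimes s}$ is simple for every composition factor $X$ of $Z$ and every $s$. This proves the first assertion. For the second, apply Lemma \ref{Lem:gen} to each module, use the same far pair for all of them, and take the tensor product of the resulting denominators.
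\end{proof}

\subsection{Definition and canonical bases}\label{Ssec:def}
Let $\cA$ be the quantum unipotent coordinate ring of type $\mathrm A_\infty$ over $\Z[t^{\pm1/2}]$. It is generated by elements $E_{ab}$ of weight $\alpha_{ab}$, for $a<b$. The defining relations, for $(a,b)<(c,d)$ in the lexicographic order, are
\begin{equation}\label{eq:rel}
\begin{aligned}
t^{1/2}E_{ab}E_{cd}-t^{-1/2}E_{cd}E_{ab}&=(t-t^{-1})E_{ad}&&\text{if $b=c$,}\\
E_{ab}E_{cd}-tE_{cd}E_{ab}&=0&&\text{if $a=c$ or $b=d$,}\\
E_{ab}E_{cd}-E_{cd}E_{ab}&=(t-t^{-1})E_{ad}E_{cb}&&\text{if $a<c<b<d$,}\\
E_{ab}E_{cd}-E_{cd}E_{ab}&=0&&\text{otherwise.}
\end{aligned}
\end{equation}
The bar-involution is the anti-automorphism that fixes the $E_{ab}$ and inverts $t^{1/2}$. Let $E(\fm)$ be the ordered product of the generators indexed by $\fm$, with the usual normalizing power of $t^{1/2}$, which depends only on the pairings between their weights. The dual canonical basis element $\cb(\fm)$ is the unique bar-invariant element of $E(\fm)+\sum_{\fm'}t^{-1}\Z[t^{-1}]E(\fm')$ \cite{LNT}.

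At $t^{1/2}=1$, the ring $\cA$ becomes $K(\Hh)$ and $\cb(\fm)$ becomes $[L(\fm)]$. The structure constants of this basis lie in $\Z_{\ge0}[t^{\pm1/2}]$, being graded multiplicities for quiver Hecke algebras \cite{VV11}. The linear map $\#\colon\cb(\fm)\mapsto\cb(\fm^\#)$ is a weight-preserving anti-automorphism \cite{LTV}.

Following \cite{KKK} (see also \cite[\S5.2]{Fu}), let $\cA_n$ be $\cA$ with the twisted product $u\star v=t^{\omega_n(\wt u,\wt v)/2}uv$, where
\[
\omega_n(\ep_a,\ep_b)=\sgn(b-a)\,\delta(a\equiv b\bmod n).
\]
The bar-involution is an anti-automorphism of $\cA_n$ as well. By positivity and Proposition \ref{Prop:pol}, the $\cb(\fm)$ with $\fm$ not $(N|M)$-admissible span a two-sided ideal of $\cA_n$. Let $\cP_{N|M}$ be the quotient; we omit the sign $\star$ from now on. It is a free module whose specialization at $t^{1/2}=1$ is a subring of the domain $K(\Cg_{N|M})$, so it is a domain. It is an increasing union of Noetherian subrings, so it has a skew field of fractions.

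For a simple polynomial module $X=F(L(\fm))$, put $[X]_t=\cb(\fm)\in\cP_{N|M}$. If $X$, $Y$ and $X\otimes Y$ are simple and polynomial, positivity gives
\begin{equation}\label{eq:comm}
[X]_t[Y]_t\doteq[X\otimes Y]_t\doteq[Y]_t[X]_t.
\end{equation}
Now let $X$ be any simple module and $D$ a denominator of $X$. Define $k\in\Z$ by $[X\otimes D]_t[D]_t=t^{k/2}[X\otimes D\otimes D]_t$, and put
\begin{equation}\label{eq:def}
[X]_t=t^{k/2}[X\otimes D]_t[D]_t^{-1}.
\end{equation}
This is the unique bar-invariant element of $t^{\Z/2}[X\otimes D]_t[D]_t^{-1}$.

\begin{Prop}\label{Prop:ring}
The element $[X]_t$ does not depend on $D$. These elements form a basis of a $\Z[t^{\pm1/2}]$-algebra $K_t(\Cg_{N|M})$, with structure constants in $\Z_{\ge0}[t^{\pm1/2}]$. Its specialization at $t^{1/2}=1$ is $K(\Cg_{N|M})$, with $[X]_t\mapsto[X]$.
\end{Prop}
\begin{proof}
Let $D'$ be a common denominator of $X$, $D$ and $X\otimes D$. By \eqref{eq:comm}, we have $[X\otimes D]_t[D']_t\doteq[X\otimes D']_t[D]_t$ and $[D]_t[D']_t\doteq[D']_t[D]_t$. So $D$ and $D'$ give the same element. Any two denominators can be compared with a single $D'$ in this way.

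Multiplying by a common denominator shows that the $[X]_t$ are linearly independent. Finally, let $D$ be a common denominator of $X$, $Y$ and the composition factors $Z$ of $X\otimes Y$. Then
\[
[X]_t[Y]_t[D]_t^2\doteq[X\otimes D]_t[Y\otimes D]_t=\sum\nolimits_Zc_Z(t)\,[Z\otimes D\otimes D]_t,
\]
where $c_Z(t)\in\Z_{\ge0}[t^{\pm1/2}]$ and $c_Z(1)$ is the multiplicity of $Z$ in $X\otimes Y$. No other basis element occurs, by positivity. It remains to note that $[Z\otimes D\otimes D]_t\doteq[Z]_t[D]_t^2$.
\end{proof}

We call $\{[X]_t\}$ the \emph{canonical basis}. Give $x_{i,a}$ and $y_{j,a}$ the weight $\alpha_{a,a+1}$. Then every simple class is homogeneous, and $\Ber_a$ has weight $\alpha_{a,a+n}$.

\section{Quantum inflations}\label{Sec:infl}
We define the two inflations on the polynomial parts, extend them to all simple modules, and then pass from $\fgl$ to $\fsl$.

\subsection{Construction}
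Let $\tn\ge n$, and let $\nu\colon\Z\to\Z$ be strictly increasing with $\nu(a+n)=\nu(a)+\tn$. It acts on multisegments by $[a,b)\mapsto[\nu(a),\nu(b))$.

\begin{Lem}\label{Lem:iota}
There are injective algebra homomorphisms
\begin{align*}
\Psi_\nu&\colon\cP_{N|M}\to\cP_{M+\tn|M},&\cb(\fm)&\mapsto\cb(\nu\fm),\\
\Psi_\nu^\#&\colon\cP_{N|M}\to\cP_{N|N-\tn}\quad(\text{if $\tn\le N$}),&\cb(\fm^\#)&\mapsto\cb((\nu\fm)^\#).
\end{align*}
\end{Lem}
\begin{proof}
We begin as in \cite{Fu}. The relations \eqref{eq:rel} depend only on the order of the indices, so $E_{ab}\mapsto E_{\nu(a)\nu(b)}$ defines an endomorphism $\iota$ of $\cA$. It commutes with the bar-involution and sends $E(\fm)$ to $E(\nu\fm)$. Hence it sends $\cb(\fm)$ to $\cb(\nu\fm)$. Both $\iota$ and $\#\iota\#$ are algebra homomorphisms acting on weights by $\ep_a\mapsto\ep_{\nu(a)}$. Since $\omega_\tn(\ep_{\nu(a)},\ep_{\nu(b)})=\omega_n(\ep_a,\ep_b)$, both are homomorphisms $\cA_n\to\cA_\tn$.

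For either sign, $b>a\pm n$ is equivalent to $\nu(b)>\nu(a)\pm\tn$. With the plus sign, this shows that $\fm$ is $(N|M)$-admissible if and only if $\nu\fm$ is $(M+\tn|M)$-admissible. With the minus sign, it shows that $\fm$ is $(M|N)$-admissible if and only if $\nu\fm$ is $(N-\tn|N)$-admissible. So $\iota$ and $\#\iota\#$ induce the stated injections.
\end{proof}

Both maps extend to the skew fields of fractions, where they commute with the bar-involutions.

\subsection{Compatibility with canonical bases}

\begin{Thm}\label{Thm:gl}
The maps $\Psi_\nu$ and $\Psi^\#_\nu$ restrict to based embeddings of $K_t(\Cg_{N|M})$ into $K_t(\Cg_{M+\tn|M})$ and $K_t(\Cg_{N|N-\tn})$ respectively. On the modules $G_{ab}$, $G^-_{ab}$, $\Ber_a$ for the first map, and on the modules $H_{ab}$, $H^-_{ab}$, $\Ber_a$ for the second, they act by applying $\nu$ to the indices.
\end{Thm}
\begin{proof}
The specialization of $\Psi_\nu$ is injective on the polynomial part. So it extends to an embedding $\psi$ between the fraction fields of the two Grothendieck rings. It sends $g_{ab}$ to $g_{\nu(a)\nu(b)}$. By \eqref{eq:schur}, it therefore sends $g^-_{ab}$ to $g^-_{\nu(a)\nu(b)}$. Thus $\psi$ acts on the classes of basic modules by applying $\nu$ to the indices.

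Let $X$ be a composition factor of a tensor product $Z$ of basic modules, and let $\tilde Z$ be the corresponding tensor product in the target. Choose $(A,B)$ so far that Lemma \ref{Lem:den} applies to $Z$ with $(A,B)$ and to $\tilde Z$ with $(\nu A,\nu B)$. The resulting denominators $D$ and $\tilde D$ satisfy $\psi[D]=[\tilde D]$, so that
\[
\psi[Z\otimes D]=[\tilde Z\otimes\tilde D].
\]
By Lemma \ref{Lem:iota}, the left side is a sum of simple classes, one of which is $\psi[X\otimes D]$. The right side is the sum of the simple classes $[\tilde X\otimes\tilde D]$ over the composition factors $\tilde X$ of $\tilde Z$. Hence $\psi[X\otimes D]=[\tilde X\otimes\tilde D]$ for some $\tilde X$. By Lemma \ref{Lem:iota} again, $\Psi_\nu$ sends $[X\otimes D]_t$ to $[\tilde X\otimes\tilde D]_t$ and $[D]_t$ to $[\tilde D]_t$. Now \eqref{eq:def} gives $\Psi_\nu[X]_t=[\tilde X]_t$.

The same argument with the $\#$-versions of Lemmas \ref{Lem:rank}, \ref{Lem:gen} and \ref{Lem:den} applies to $\Psi_\nu^\#$. There $|A|=|B|=N$ in both the source and the target.
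\end{proof}

\subsection{Passing to $\fsl_{N|M}$}
Recall from \cite[Theorem 4.32]{KKK}, in the form given in \cite[\S5.2]{Fu}, the homomorphism $\Phi\colon\cP_{N|0}\to K_t(\Cc_N)$. It sends $\cb(\fm)$ to the $(q,t)$-character of the simple module with dominant monomial $\prod Y_{b-a,a+b}$. Here the product runs over the segments $[a,b)$ of $\fm$ of length less than $N$. For $N=1$ we read $K_t(\Cc_1)=\Z[t^{\pm1/2}]$.

\begin{Lem}\label{Lem:central}
For every simple $X$ we have $[\Ber_a]_t[X]_t=[X]_t[\Ber_a]_t=[X\otimes\Ber_a]_t$.
\end{Lem}
\begin{proof}
The equalities hold up to powers of $t^{1/2}$ by Proposition \ref{Prop:ring}. If $M=0$ and $X$ is polynomial, applying $\Phi$ shows that these powers are trivial. This settles the case $M=0$, where the denominators of Lemma \ref{Lem:den} are products of Berezinians. The general case follows by applying $\Psi^\#_\nu$ with $\tn=N$.
\end{proof}

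\begin{Def}
The \emph{quantum Grothendieck ring} $K_t(\Cc_{N|M})$ is the quotient of $K_t(\Cg_{N|M})$ by the relations $[\Ber_a]_t=1$ for $a\in\Z$. We write $K(\Cc_{N|M})$ for its specialization at $t^{1/2}=1$.
\end{Def}

By Lemma \ref{Lem:central}, it has a canonical basis indexed by the simple modules up to Berezinian twists. This amounts to remembering only the ratios of consecutive components of the highest $\ell$-weight, that is, to passing from $\fgl_{N|M}$ to $\fsl_{N|M}$. The map $\Phi$ identifies $K_t(\Cc_{N|0})$ and its canonical basis with those of $K_t(\Cc_N)$.

\begin{Thm}\label{Thm:exist}
The maps $\Psi_\nu$ and $\Psi^\#_\nu$ induce based embeddings of $K_t(\Cc_{N|M})$ into $K_t(\Cc_{M+\tn|M})$ and $K_t(\Cc_{N|N-\tn})$. A based embedding $K_t(\Cc_{N|M})\to K_t(\Cc_{\tN|\tM})$ exists whenever \eqref{eq:range} holds.
\end{Thm}
\begin{proof}
Both maps send $\Ber_a$ to $\Ber_{\nu(a)}$, so they descend. Suppose that the images of two simple modules differ by $\bigotimes_c\Ber_c^{k_c}$. Then $\sum_ck_c\alpha_{c,c+\tn}$ lies in the span of the $\ep_{\nu(a)}$. As $\nu(\Z)$ is a union of residue classes modulo $\tn$, we get $k_c=0$ for $c\notin\nu(\Z)$. So the two modules already differ by Berezinians, and the induced maps are based embeddings. Composing one map of each kind covers the range $\tM\le M<N\le\tN$.

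Suppose now that $N\le m$, where $m=\tN-\tM$. We have just seen that $K_t(\Cc_{N|M})$ embeds into $K_t(\Cc_m)$. So it suffices to embed $K_t(\Cc_m)$ into $K_t(\Cc_{\tN|\tM})$, and we may assume $m\ge2$. Define $\mu(a+km)=a+k\tN$ for $1\le a\le m$ and $k\in\Z$, and consider
\[
K_t(\Cc_m)\xrightarrow{\ \Psi_\mu\ }K_t(\Cc_\tN)\xleftarrow{\ \Psi_\mu^\#\ }K_t(\Cc_{\tN|\tM}).
\]
Over $\Q(t^{1/2})$, the ring $K_t(\Cc_m)$ is generated by the $[V_a]_t$ and $[G_{a+1,a+m}]_t$ with $a\notin m\Z$, by \cite{HL} (see \cite[\S3.3]{Fu}). For such $a$, put $c=\mu(a)$, so that $\mu(a+1)=c+1$. The images of these generators are $[V_c]_t$ and $[G_{c+1,c+\tN}]_t$, and the latter equals $[H^-_{c+1+\tN,c}]_t$ by \eqref{eq:duals}. By Theorem \ref{Thm:gl}, both lie in the image of $\Psi_\mu^\#$. Since the images of $\Psi_\mu$ and $\Psi_\mu^\#$ are spanned by canonical basis elements, the first is contained in the second. Then $(\Psi_\mu^\#)^{-1}\Psi_\mu$ is a based embedding.
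\end{proof}

\begin{Rem}
Let $M=0$, and suppose that $\nu$ maps $\{1,\dots,n\}$ into $\{1,\dots,\tn\}$. Then $\Psi_\nu$ is the quantum inflation $\Psi_{\tilde\xi_0,\nu,\xi_0}$ of \cite[\S5.3]{Fu}. The inflations attached there to other height functions are its compositions with based automorphisms.
\end{Rem}

\begin{Ex}
Let $(N|M)=(2|1)$ and $\nu(a)=2a$. Then $\Psi_\nu^\#$ maps $K_t(\Cc_{2|1})$ into $K_t(\Cc_2)$. The vector representation $V_a$ goes to the three-dimensional Kirillov--Reshetikhin module $H_{2a,2a+2}$. The four-dimensional module $G_{a,a+2}$ goes to $V_{2a}\otimes V_{2a+3}$.
\end{Ex}

\section{Optimality}\label{Sec:sharp}
In this section we prove the converse of Theorem \ref{Thm:exist}. No assumption is made on the form of the embedding.

\begin{Thm}\label{Thm:sharp}
If there is a based embedding $K_t(\Cc_{N|M})\to K_t(\Cc_{\tN|\tM})$, then \eqref{eq:range} holds.
\end{Thm}

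\subsection{Poisson brackets}
The commutator divided by $t-1$ induces a Poisson bracket on $\Q\otimes K(\Cc_{N|M})$. A based embedding specializes to an injective Poisson homomorphism that preserves simple classes. By \eqref{eq:rel},
\begin{equation}\label{eq:P}
\begin{split}
\{g_{ab},g_{cd}\}={}&\bigl(\sgn(c-a)+\sgn(d-b)\bigr)g_{ad}g_{cb}+(\delta_{a,d}-\delta_{b,c})g_{ab}g_{cd}\\
&+\omega_n(\alpha_{ab},\alpha_{cd})g_{ab}g_{cd}.
\end{split}
\end{equation}
Since $\#$ is an anti-automorphism of $\cA$, the same formula holds for $h$ with the first two terms negated.

Consider an even target $R=\Q\otimes K(\Cc_m)$, and write $\zeta$ for its matrix $g$. Thus $\zeta_{aa}=\zeta_{a,a+m}=1$, and $R$ is the polynomial ring in the $\zeta_{ab}$ with $0<b-a<m$. We give each variable degree $1$. We also give $\zeta_{ab}$ the weight $\ep_{\bar a}-\ep_{\bar b}$, a root of $\fsl_m$, where $\bar a\in\Z/m\Z$ is the residue of $a$. Simple classes are homogeneous for the weight. If all the indices occurring in $f$ are smaller than those occurring in $f'$, and both are homogeneous for the weight, then \eqref{eq:P} gives
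\begin{equation}\label{eq:far}
\{f,f'\}=(\wt f,\wt f')ff'.
\end{equation}

The two duality functors of $\Cc_m$ induce the ring automorphisms $\Dd^{\pm1}$ with $\Dd\zeta_{ab}=\zeta_{b,a+m}$. The square $\Dd^2$ shifts all indices by $m$ and preserves the bracket. An \emph{edge} is a two-element subset of $\Z/m\Z$. For each edge $e$, the variables $\zeta_{ab}$ with $\{\bar a,\bar b\}=e$ form one $\Dd$-orbit.

Write $\{\,,\}=\{\,,\}_0+\{\,,\}_1+\{\,,\}_2$, where the biderivation $\{\,,\}_k$ takes values of degree $k$ on pairs of variables. By \eqref{eq:P}, we have $\{\eta,\Dd\eta\}_0=2$ for every variable $\eta$, and $\{\eta,\eta'\}_0=0$ for all variables $\eta'\ne\Dd^{\pm1}\eta$.

\subsection{The case $M=N-1$}

\begin{Prop}\label{Prop:star}
Let $N\ge2$, and let $\psi$ be the specialization of a based embedding $K_t(\Cc_{N|N-1})\to K_t(\Cc_m)$. Then there are a sign $\kappa$, a set $\Sigma$ of $N-1$ edges, and a variable $\eta_e$ on each edge $e\in\Sigma$, such that
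\[
\psi[V_0]=\kappa-\kappa\sum_{e\in\Sigma}\eta_e\,\Dd\eta_e+(\text{terms of degree at least $3$}).
\]
The roots $\wt\eta_e$ for $e\in\Sigma$ are linearly independent.
\end{Prop}
\begin{proof}
Here $M=N-1$ and $n=1$.

\emph{Step 1: relations in the source.} For $b-a\ge2$, formula \eqref{eq:P} gives
\begin{equation}\label{eq:row}
\tfrac12\{[V_c],g_{ab}\}=\delta_{a,c+1}g_{cb}-\delta_{b,c}g_{a,c+1}+(\delta_{a,c}-\delta_{b,c+1})[V_c]\,g_{ab}.
\end{equation}
It also gives $\{[V_a],[V_{a+1}]\}=2g_{a,a+2}$, and $\{[V_a],[V_c]\}=0$ for $|a-c|\ge2$. By Lemma \ref{Lem:rank}, for a far pair with $|A|=|B|=M$ we have
\begin{equation}\label{eq:rho}
\rho_{ab}=g_{aB}\,g_{AB}^{-1}\,g_{Ab}.
\end{equation}
Hence \eqref{eq:row} holds with $\rho$ in place of $g$, for all $a$ and $b$. Put $v_{2a}=\psi[V_a]$ and $v_{2a-1}=\psi[G^-_{aa}]$. Using $[G^-_{aa}]=(-1)^M(1-\rho_{aa})$ and $\rho_{a,a+1}=[V_a]-(-1)^M$, we obtain
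\begin{equation}\label{eq:v}
\{v_k,v_{k+1}\}=2(1-v_kv_{k+1})\quad(k\in\Z),\qquad\{v_0,v_k\}=0\quad(|k|\ge3).
\end{equation}

By \eqref{eq:duals}, both $G^-_{aa}$ and $G^-_{a+1,a+1}$ are duals of $V_a$ up to Berezinians. The tensor product of $V_a$ with a dual has length two and a trivial composition factor, because over $U_q(\fgl_{N|M})$ with $N\ne M$ it is the sum of the trivial module and the simple adjoint module. So $v_kv_{k+1}$ is the class of a module of length two in $\Cc_m$ with a trivial factor. That factor is a submodule or a quotient, whence $v_{k+1}=\Dd^{\pm1}v_k$. Also $v_{k+1}\ne v_{k-1}$, since otherwise \eqref{eq:v} would give $v_kv_{k+1}=1$. Therefore $v_k=\Dd^{\sigma k}v_0$ for a fixed sign $\sigma$.

\emph{Step 2: the quadratic part.} By \eqref{eq:far} and \eqref{eq:v} with $k$ large, $v_0$ has weight zero. So it has no linear part. Let $\kappa$ be its constant term. Its quadratic part is a sum $\sum_eQ_e$, where $Q_e$ involves only variables on the edge $e$. Number these variables as $\eta_{e,k}$, with $\eta_{e,k+1}=\Dd^\sigma\eta_{e,k}$, and let $\Sigma=\{e\mid Q_e\ne0\}$.

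For $e\in\Sigma$, let $l<r$ be the extreme indices occurring in $Q_e$, and put $k=r-l+1$. Then
\[
\{Q_e,\Dd^{\sigma k}Q_e\}_0=2\sigma\,\frac{\partial Q_e}{\partial\eta_{e,r}}\cdot\Dd^{\sigma k}\frac{\partial Q_e}{\partial\eta_{e,l}}\ne0 .
\]
So $k=2$ by \eqref{eq:v}. After renumbering, $Q_e=c_e\eta_{e,0}\eta_{e,1}$. The parts of degree $0$ and $2$ of the first relation in \eqref{eq:v} give $\kappa^2=1$ and $\sigma c_e^2=-\kappa c_e$. Hence the quadratic part of $v_k$ is
\[
Q_k=-\sigma\kappa\sum_{e\in\Sigma}\eta_{e,k}\eta_{e,k+1}.
\]
The derivation $\partial_a=\frac\kappa2\{Q_{2a},\cdot\,\}_0$ acts, for $e\in\Sigma$, by
\begin{equation}\label{eq:der}
\begin{aligned}
\eta_{e,2a}&\mapsto\eta_{e,2a},&\eta_{e,2a+2}&\mapsto-\eta_{e,2a},\\
\eta_{e,2a+1}&\mapsto-\eta_{e,2a+1},\qquad&\eta_{e,2a-1}&\mapsto\eta_{e,2a+1},
\end{aligned}
\end{equation}
and it kills all the other variables.

\emph{Step 3: $|\Sigma|=M$.} Let $I=\{1,\dots,M\}$. For $a,b\in\Z$ put
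\[
\Delta_{ab}=\psi(\det\rho_{a+I,b+I})\in R.
\]
For $b\gg a$ we may replace $\rho$ by $g$, so that $\Delta_{ab}$ is a simple class. By \eqref{eq:row}, we have $\{v_{2c},\Delta_{0b}\}=2v_{2c}\Delta_{0b}$ for $c\in I$ and $b\gg0$. So the part $f\ne0$ of lowest degree of $\Delta_{0b}$ satisfies $\partial_cf=f$ for all $c\in I$.

The form $\{\,,\}_0$ is non-degenerate on the span of the $\eta_{e,k}$ with $e\in\Sigma$ and $2\le k\le2M+1$. The derivations $\{\sum_{e\in\Sigma}\eta_{e,2i}\eta_{e,2j+1},\cdot\,\}_0$ with $i,j\in I$ form a copy of $\fgl_M$. Under it, this span is a sum of $|\Sigma|$ vector representations $\langle\eta_{e,2},\eta_{e,4},\dots,\eta_{e,2M}\rangle$ and $|\Sigma|$ dual representations. Its orthogonal complement in the space of linear forms is trivial. In terms of matrix units, \eqref{eq:der} says that $\partial_c=e_{cc}-e_{c,c+1}$ for $c<M$, and $\partial_M=e_{MM}$. These elements generate the Borel subalgebra. Thus $f$ is a highest weight vector of weight $(1,\dots,1)$. By the Cauchy formula, a highest weight of $\fgl_M$ in $R$ has at most $|\Sigma|$ positive entries. Hence $|\Sigma|\ge M$.

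For $b-a\ge2$ we have
\begin{equation}\label{eq:rec}
\psi(g_{ab})=\tfrac12\{v_{2a},\psi(g_{a+1,b})\}.
\end{equation}
By induction and \eqref{eq:der}, the part of lowest degree of $\psi(g_{ab})$ is
\[
\sigma(-\kappa)^{b-a}\sum_{e\in\Sigma}\eta_{e,2a}\eta_{e,2b-1}.
\]
The minors of $g$ of size $M+1$ vanish on far pairs, so $|\Sigma|\le M$. Thus $|\Sigma|=M$, and for $b\gg a$ the part of lowest degree of $\Delta_{ab}$ is
\begin{equation}\label{eq:low}
\pm\det(\eta_{e,2a+2i})_{e\in\Sigma,\,i\in I}\cdot\det(\eta_{e,2b+2i-1})_{e\in\Sigma,\,i\in I}.
\end{equation}

\emph{Step 4: linear independence.} Since $\rho$ has rank $M$, the matrix $(\Delta_{ab})$ has rank one. It has no zero row and no zero column. As $R$ is factorial, we can write $\Delta_{ab}=u_aw_b$ with $u_a,w_b\in R$, where the $w_b$ have no common factor. This factorization is unique up to a scalar. By \eqref{eq:rec} and \eqref{eq:rho}, we have $\Dd^{2\sigma}\Delta_{ab}=\Delta_{a+1,b+1}$. So $u_a$ is proportional to $\Dd^{2\sigma a}u_0$, and $w_b$ is proportional to $\Dd^{2\sigma b}w_0$. Taking $b\gg a$ in \eqref{eq:low}, we see that the part of lowest degree of $u_a$ is proportional to the first determinant. Factors of a homogeneous element are homogeneous. Hence $u_a$ has weight $\gamma=\sum_{e\in\Sigma}\beta_e$, where $\beta_e=\wt\eta_{e,0}$, and $w_b$ has weight $-\gamma$.

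Take $a\ll a'\ll b\ll b'$. Applying \eqref{eq:far} to the four pairs of factors, we get
\[
\{\Delta_{ab},\Delta_{a'b'}\}=2\sigma(\gamma,\gamma)\,\Delta_{ab}\Delta_{a'b'}.
\]
We compute the same bracket in the source. Let $A,A',B,B'$ be the translates of $I$ by $a,a',b,b'$. For $i<k<j<l$, formula \eqref{eq:P} reads $\{g_{ij},g_{kl}\}=2g_{il}g_{kj}+2g_{ij}g_{kl}$. Therefore
\[
\frac{\{\det g_{AB},\det g_{A'B'}\}}{\det g_{AB}\det g_{A'B'}}
=2\operatorname{tr}\bigl(g_{AB}^{-1}g_{AB'}g_{A'B'}^{-1}g_{A'B}\bigr)+2M^2=2M+2M^2,
\]
because $\rho$ has rank $M$ and so the matrix under the trace is the identity. It follows that $\sigma=1$ and $(\gamma,\gamma)=M(M+1)$. Now $(\beta_e,\beta_e)=2$, and $(\beta_e,\beta_{e'})\le1$ for $e\ne e'$. So all these inequalities are equalities, and the Gram matrix of the $\beta_e$ is non-singular. The proposition holds with $\eta_e=\eta_{e,0}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:sharp}}
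If $N=1$, then \eqref{eq:range} holds. Let $N\ge2$ and $m=\tN$. Compose the given embedding with an inflation $\Psi_\mu^\#\colon K_t(\Cc_{\tN|\tM})\to K_t(\Cc_m)$, and let $\psi\colon K(\Cc_{N|M})\to R$ be the specialization of the result. Let $J\subset\Z/m\Z$ be the set of the $\tM$ residues missed by $\mu$. The weights occurring in the image of $\psi$ are orthogonal to $\ep_j$ for all $j\in J$.

For $\nu(a)=na$, the inflation $\Psi^\#_\nu\colon K_t(\Cc_{N|N-1})\to K_t(\Cc_{N|M})$ sends $V_0$ to $H_{0n}$. So Proposition \ref{Prop:star} applies to $v=\psi(h_{0n})$. We keep the notation $\kappa$, $\Sigma$, $\eta_e$ and $\partial_0$, and we write $Q$ for the quadratic part of $v$. The linear independence of the roots gives $N\le\tN$. If no edge of $\Sigma$ meets $J$, it gives $N\le\tN-\tM$, and we are done. Otherwise, the next two lemmas give $\tM\le(N-1)-(n-1)=M$, which completes the proof.

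\begin{Lem}
At least $n-1$ edges of $\Sigma$ are disjoint from $J$.
\end{Lem}
\begin{proof}
For $0<b<n$, put $f_b=\psi(h_{0b})$ and $f'_b=\psi(h_{bn})$. The version of \eqref{eq:P} for $h$ gives
\[
\{v,f_b\}=2vf_b,\qquad\{f_b,f'_b\}=-2v,\qquad\{f_b,f'_c\}=-f_bf'_c\quad(b<c).
\]
Since $v$ has a non-zero constant term, the second relation shows that $f_b$ has a non-zero linear part. So $f_b$ has non-zero weight, and hence no constant term. The constant terms of the $\{f_b,f'_c\}$ then form an invertible triangular matrix. Thus the linear parts of the $f_b$ are linearly independent. By the first relation, they are fixed by $\partial_0$. By \eqref{eq:der}, they therefore lie in the span of the $\eta_e$ with $e\in\Sigma$. For reasons of weight, only edges disjoint from $J$ occur in them.
\end{proof}

\begin{Lem}
If some edge of $\Sigma$ meets $J$, then at least $\tM$ edges of $\Sigma$ do.
\end{Lem}
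\begin{proof}
We first show that $\{\zeta_{ab},v\}=0$ for every variable $\zeta_{ab}$ with $\bar a,\bar b\in J$. The element $v$ lies in the field generated by the entries $(\zeta^{-1})_{cd}$ with $\bar c,\bar d\notin J$, so it suffices to treat these entries. The form $\omega_m$ does not contribute, since the residues differ. The first two terms of \eqref{eq:P} define a derivation, which sends the matrix $\zeta$ to the matrix $\zeta'$ with entries
\[
\zeta'_{cd}=\sgn(c-a)\,\zeta_{cb}\zeta_{ad}+\sgn(d-b)\,\zeta_{cb}\zeta_{ad}+(\delta_{a,d}-\delta_{b,c})\zeta_{ab}\zeta_{cd}.
\]
(This computation takes place in $K(\Hh)$, before specializing to $R$.) In $\zeta^{-1}\zeta'\zeta^{-1}$, the first term contributes only to column $a$, the second only to row $b$, and the third only to row $a$ and column $b$. This proves the claim.

The part of degree $1$ of $\{\zeta_{ab},v\}=0$ is $\{\zeta_{ab},Q\}_0=0$. So no edge of $\Sigma$ is contained in $J$. Let $\{j,k\}\in\Sigma$ with $j\in J$ and $k\notin J$, and let $i\in J\setminus\{j\}$. It suffices to show that $\{i,k\}\in\Sigma$.

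Let $\eta$ run over the variables of weight $\ep_i-\ep_j$. They are every second member of a $\Dd$-orbit, so $\sum_\eta\{\eta,\cdot\,\}_0=0$. Put $\Theta=\sum_\eta\{\eta,\cdot\,\}_1$. Both sums are finite on each polynomial. Summing the parts of degree $2$ of the relations $\{\eta,v\}=0$, we obtain $\Theta Q=0$.

Write the term of $Q$ on the edge $\{j,k\}$ as $-\kappa\zeta_{bd}\eta'$, with $\bar b=j$ and $\bar d=k$. Choose $a$ with $\bar a=i$ and $0<b-a<m$. By \eqref{eq:P},
\[
\Theta\zeta_{bd}=2\zeta_{ad}-2\zeta_{a+m,d},
\]
where one of the two entries on the right is a variable and the other is zero. So this term of $Q$ contributes to $\Theta Q$ a monomial whose factors have weights $\ep_i-\ep_k$ and $\ep_k-\ep_j$. Since $\Theta$ raises weights by $\ep_i-\ep_j$, this monomial can be cancelled only by a term of $Q$ on the edge $\{i,k\}$. Hence $\{i,k\}\in\Sigma$.
\end{proof}

\end{document}
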